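\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[The Brauer--Siegel ratio of sextic twists]
{On the Brauer--Siegel ratio of a family of\\ sextic twists: a short proof}
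\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the elliptic curve $y^2=x^3+t^q-t$ over $\F_r(t)$, where $q$ and
$r$ are powers of a prime $p>3$. Griffon and Ulmer proved that
$\Reg(E)|\sha(E)|=r^{(1+o(1))q/6}$ as $q\to\infty$, using the
Baker--W\"ustholz theorem on linear forms in logarithms. We give a short
proof, with the same error term, which quotes nothing from transcendence
theory. The Diophantine inequality that is needed is derived from the box
principle and one Wronskian. We also recover their main results on the rank
of $E$ and on the $p$-part of $\sha(E)$.
\end{abstract}

\subjclass[2020]{Primary 11G05; Secondary 11G40, 11J86}
\maketitle

\section{Introduction}
Fix a finite field $\F_r$ of characteristic $p>3$ and put $K=\F_r(t)$. This
note concerns the elliptic curves
\[
E:\quad y^2=x^3+t^q-t
\]
over $K$, where $q$ ranges over the powers of $p$. Griffon and Ulmer
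\cite[Thm.~11.1]{GU} showed that they satisfy an analogue of the
Brauer--Siegel theorem. More precisely, the regulator and the
Tate--Shafarevich group of $E$ obey
\[
\frac{\log\big(\Reg(E)|\sha(E)|\big)}{\log r}
=\frac q6\left(1+O\Big(\frac{\log\log q}{\log q}\Big)\right)
\qquad(q\to\infty).
\]
Our purpose is to give a simpler proof of this estimate, which is
Theorem~\ref{thm:BS} below.

We keep the outline of \cite{GU}. The Birch and Swinnerton-Dyer (BSD) formula
reduces the problem to estimating the special value $L^*(E)$, which is a
product of $O(q/\log q)$ factors built from Gauss sums. The difficulty is to
show that no factor is very small. In \cite{GU} this is deduced from the
theorem of Baker and W\"ustholz \cite{BW}. Here we observe that, after taking
sixth powers, it is enough to bound $|1-\beta^n|$ from below for a number
$\beta$ of absolute value $1$ in the imaginary quadratic field $\Q(\mu_3)$,
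and we prove that bound from scratch. The proof is about as long as the
deduction from \cite{BW} which it replaces. We also shorten the calculation of
the $L$-function: a formula for its first or second power needs only one kind
of orbit and one normalized product of Gauss sums. The results we quote are
the BSD formula for isotrivial curves (as in \cite{GU}), standard facts on
elliptic surfaces and Gauss sums, and Chebyshev's bound for
$\lcm(1,\dots,n)$.

The Brauer--Siegel ratio is studied in general in \cite{HP}, and the theorem
of Griffon and Ulmer is extended to superelliptic Jacobians in \cite{AGTT}.
The $p$-adic method of \cite{UlmerBS} proves such theorems without Diophantine
approximation, but it cannot do so here when $p\equiv1\pmod6$, since $\sha(E)$
then has no $p$-torsion. In fact the Diophantine inequality cannot be bypassed
(Remark~\ref{rem:converse}).

That inequality, Theorem~\ref{thm:dioph}, is a special case of results of
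Baker and Feldman (see \cite{Feldman,BW}), and the tools in our proof are
known. The framework is Schneider's method with multiplicities
\cite{Waldschmidt00,Gouillon}. The auxiliary function is built as in
\cite{Waldschmidt81}. Expanding in $u$ after substituting $\log(1+u)$, so as
to keep denominators small, is an idea of Chudnovsky; see \cite{Gaudron} and,
for recent and much sharper ineffective bounds for real logarithms, \cite{CC}.
Zeros are counted with a Wronskian, as in Shidlovsky's lemma and \cite{BB}.
Our contribution is to arrange these tools so that neither extrapolation nor a
multiplicity estimate on an algebraic group is required.

Section~\ref{s:first} sets up notation and states the BSD formula, and
Section~\ref{s:L} computes the $L$-function. The Diophantine inequality is
proved in Section~\ref{s:dioph}, and the main theorem follows in
Section~\ref{s:BS}. Section~\ref{s:p-adic}, on which the main theorem does not
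depend, recovers the other principal results of \cite{GU}. The table shows
where each statement is proved.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|l}
 & $p\equiv1\bmod6$ & $p\equiv-1\bmod6$ & \\ \hline
$\lim_{q\to\infty}\BS(E)$ & $1$ & $1$ & Theorem~\ref{thm:BS}\\ \hline
$E(K)_{\mathrm{tors}}$ & $0$ & $0$ & Section~\ref{ss:reduction}\\ \hline
$\rk E(K)$ & $0$ & $2(q-1)$ $^\dagger$ & Proposition~\ref{prop:p-adic}\\ \hline
$\Reg(E)$ & $1$ & a power of $p$ $^\dagger$ & Proposition~\ref{prop:p-adic}\\ \hline
$|\sha(E)|$ & prime to $p$ & $r^{\lfloor q/6\rfloor}/\Reg(E)$ $^\dagger$
  & Proposition~\ref{prop:p-adic}\\ \hline
$\dim\sha(E)$ & $0$ & $\lfloor q/6\rfloor$ & Proposition~\ref{prop:p-adic}
\end{tabular}

\smallskip
{\small $^\dagger$ when $\F_r$ contains a certain finite field depending on $q$.}
\end{center}

\section{Background on $E$}\label{s:first}

\subsection{Notation}
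Write $r=p^\nu$ and $q=p^f$. Let $L(E,T)$, with $T=r^{-s}$, be the Hasse--Weil
$L$-function of $E$. If $\rho$ is its order of vanishing at $T=1/r$, the
special value is
\[
L^*(E)=\frac{L(E,T)}{(1-rT)^\rho}\bigg|_{T=1/r}.
\]
Let $\langle\cdot,\cdot\rangle$ be the N\'eron--Tate pairing divided by
$\log r$, and let $\Reg(E)$ be its discriminant on $E(K)$ modulo torsion. We
write $c_v$ for the Tamagawa number at a place $v$, and $\deg\omega_E$ for one
twelfth of the degree of the minimal discriminant. The height of $E$ is
$H(E)=r^{\deg\omega_E}$.

\subsection{Bad fibers and heights}\label{ss:reduction}
The zeros of $t^q-t$ are simple, and its valuation at infinity is congruent
modulo $6$ to $6\lceil q/6\rceil-q\in\{1,5\}$. By Tate's algorithm
\cite[IV.9]{Silverman}, $E$ has reduction of type $\mathrm{II}$ at the places
dividing $t^q-t$, of type $\mathrm{II}$ or $\mathrm{II}^*$ at infinity, and
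good reduction elsewhere. Hence every $c_v$ is $1$, and
$\deg\omega_E=\lceil q/6\rceil$.

Fibers of these types contribute no correction terms to Shioda's formula
\cite[Thm.~8.6]{Shioda}. In terms of intersection numbers of sections on the
minimal elliptic surface, it reads
\[
\langle P,Q\rangle=\deg\omega_E+(P\cdot O)+(Q\cdot O)-(P\cdot Q),\qquad
\langle P,P\rangle=2\deg\omega_E+2(P\cdot O).
\]
So the pairing is integral, and $\langle P,P\rangle>0$ for $P\ne O$. Thus
$\Reg(E)$ is a positive integer and $E(K)$ is torsion-free.

\subsection{The BSD formula}
The BSD conjecture is a theorem of Tate \cite{Tate} and Milne \cite{Milne} for
isotrivial elliptic curves over $K$; see also \cite{Gordon} and
\cite[Lecture~1]{Ulmer11}. It asserts that $\rho=\rk E(K)$, that $\sha(E)$ is
finite, and that
\[
L^*(E)=\frac{\Reg(E)\,|\sha(E)|\,\prod_vc_v}
{r^{\deg\omega_E-1}\,|E(K)_{\mathrm{tors}}|^2}.
\]
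Our curve has $j(E)=0$, so this applies, and by Section~\ref{ss:reduction} it
becomes
\begin{equation}\label{eq:BSD}
\Reg(E)|\sha(E)|=r^{\lfloor q/6\rfloor}L^*(E).
\end{equation}

\section{Calculation of the $L$-function}\label{s:L}

\subsection{Gauss sums}\label{ss:Gauss}
For a finite extension $\F$ of $\F_p$ and a non-trivial character $\eta$ of
$\F^\times$, put
\[
\psi(x)=\exp\big(2\pi i\Tr_{\F/\F_p}(x)/p\big),\qquad
G(\eta)=-\sum_{x\in\F^\times}\eta(x)\psi(x).
\]
We use three classical facts (\cite[\S6.1]{Washington}, \cite[Ch.~11]{IR}):
\begin{enumerate}
\item $|G(\eta)|^2=|\F|$ and $G(\eta)G(\eta^{-1})=\pm|\F|$.
\item If $\eta$ has order $d$, then $G(\eta)^d\in\Q(\mu_d)$.
\item (Hasse--Davenport) $G(\eta\circ\Nm_{\F'/\F})=G(\eta)^{[\F':\F]}$ for
every finite extension $\F'/\F$.
\end{enumerate}
For a character $\chi$ of $\F^\times$ of order $6$, set
\[
\gamma(\chi)=G(\chi^2)G(\chi^3)/|\F|.
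\]
The three facts give
\begin{equation}\label{eq:gamma}
|\gamma(\chi)|=1,\qquad \gamma(\chi)^6\in\Q(\mu_3),\qquad
\gamma(\chi\circ\Nm_{\F'/\F})=\gamma(\chi)^{[\F':\F]}.
\end{equation}

\subsection{Orbits}
Let $k=\F_r(\mu_6)$ and $\delta=[k:\F_r]\in\{1,2\}$. Let $\OO$ be the set of
orbits of $\alpha\mapsto\alpha^{|k|}$ on $\F_q^\times$. The orbit $o$ of
$\alpha$ has $|o|=[k(\alpha):k]$ elements. For each of the two characters
$\chi$ of $k^\times$ of order $6$, define
\[
\omega(o,\chi)=\chi\big(\Nm_{k(\alpha)/k}\alpha\big)\,\gamma(\chi)^{|o|}.
\]

\begin{thm}\label{thm:L}
We have
\[
L(E,T)^\delta=\prod_{o\in\OO}\prod_\chi
\Big(1-\omega(o,\chi)(rT)^{\delta|o|}\Big).
\]
\end{thm}

\begin{proof}
Let $\F=\F_{r^n}$, and let $A_n$ be the number of solutions $(x,y,t)\in\F^3$
of $y^2-x^3=t^q-t$. The bad places have trivial Euler factors, and a cuspidal
fiber has $r^n$ affine points. So the logarithm of the Euler product is given
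by
\begin{equation}\label{eq:logL}
-\log L(E,T)=\sum_{n\ge1}\big(A_n-r^{2n}\big)\frac{T^n}n.
\end{equation}

The additive map $t\mapsto t^q-t$ on $\F$ has kernel $\F\cap\F_q$. The
characters $u\mapsto\psi(\alpha u)$ with $\alpha\in\F\cap\F_q$ are trivial on
its image, so by counting they are all the characters of its cokernel.
Replacing $x$ by $-x$, we get
\[
A_n=\sum_{\alpha\in\F\cap\F_q}\ \sum_{y\in\F}\psi(\alpha y^2)
\sum_{x\in\F}\psi(\alpha x^3).
\]
The term $\alpha=0$ is $r^{2n}$. For $\alpha\neq0$ we have
$\sum_x\psi(\alpha x^d)=-\sum_\eta\eta(\alpha)^{-1}G(\eta)$, summed over
$\eta\ne1$ with $\eta^d=1$. A pair of characters of orders $2$ and $3$ is
$(\xi^3,\xi^2)$ for a unique character $\xi$ of order $6$, and
$\xi^{-5}=\xi$. Therefore
\[
A_n-r^{2n}=r^n\sum_{\alpha\in\F\cap\F_q^\times}\
\sum_{\xi\text{ of order }6}\xi(\alpha)\gamma(\xi).
\]
Such $\xi$ exist only if $\F\supset k$, and they are then the two characters
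$\chi\circ\Nm_{\F/k}$. An orbit $o$ thus contributes only when $n=\delta|o|m$
for an integer $m$, and then $\xi(\alpha)\gamma(\xi)=\omega(o,\chi)^m$ for all
$\alpha\in o$, by \eqref{eq:gamma}. Now \eqref{eq:logL} becomes
\[
-\delta\log L(E,T)=\sum_{o,\chi}\ \sum_{m\ge1}
\frac{\omega(o,\chi)^m(rT)^{\delta|o|m}}{m},
\]
which is the assertion.
\end{proof}

Removing the zeros at $T=1/r$, we obtain
\begin{equation}\label{eq:L*}
L^*(E)^\delta=\prod_{\omega(o,\chi)=1}\delta|o|\ \cdot
\prod_{\omega(o,\chi)\ne1}\big(1-\omega(o,\chi)\big).
\end{equation}

\section{Powers of a number on the unit circle}\label{s:dioph}
This section, including its notation, is independent of the others. Its goal
is the following inequality.

\begin{thm}\label{thm:dioph}
Let $\beta\in\Q(\mu_3)$ satisfy $|\beta|=1$. There is a constant $C>0$ such
that $|1-\beta^n|\ge(2n)^{-C}$ for every $n\ge1$ with $\beta^n\ne1$.
\end{thm}

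We first prove a lemma which limits how often a space of polynomials can
vanish along the curves $x\mapsto(we^x,x)$. We then show that a power of
$\beta$ too close to $1$ would produce a space exceeding this limit.

\begin{lemma}\label{lemma:zeros}
Let $S,D,M$ be positive integers with $M>D^2$. Let $V\subset\C[W,X]$ be a
vector space of polynomials of degree $<S$ in $W$ and $<D$ in $X$, with
$1\le\dim V\le D$. For $w\in\C^\times$, let $V_w$ be the space of $Q\in V$ such
that $Q(we^x,x)$ vanishes to order at least $M$ at $x=0$. Then
\[
\sum_{w\in\C^\times}\dim V_w\le\frac{SD}{M-D^2}\,\dim V.
\]
\end{lemma}

\begin{proof}
Recall that the functions $z$ and $e^z$ are algebraically independent. Let $U$
be the span of the entire functions $Q(e^z,z-c)$ with $Q\in V$ and $c\in\C$,
and put $\mu=\dim U$. Taylor's formula in $X$ shows that
$\mu\le D\dim V\le D^2$. The Wronskian of a basis of $U$ is a non-zero function
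of the form
\[
\Delta(z)=\sum_{0\le s<\mu S}A_s(z)e^{sz},\qquad A_s\in\C[z].
\]
Since $U$ is stable under $z\mapsto z+2\pi i$, there is a constant $\kappa$
with $\Delta(z+2\pi i)=\kappa\Delta(z)$. Hence $A_s(z+2\pi i)=\kappa A_s(z)$
for all $s$. Comparing leading coefficients gives $\kappa=1$, so each $A_s$ is
periodic and thus constant. In other words, $\Delta(z)=A(e^z)$ for a non-zero
polynomial $A$ of degree $<\mu S$.

Let $w=e^c$. The functions $Q(e^z,z-c)$ with $Q\in V_w$ form a subspace of $U$
of dimension $\dim V_w$. Their derivatives of order $<\mu$ vanish at $z=c$ to
order at least $M-D^2$. Computing $\Delta$, up to a non-zero constant, in a
basis which extends a basis of this subspace, we see that $A$ vanishes at $w$
to order at least $(M-D^2)\dim V_w$. The sum of these orders is at most
$\deg A<SD\dim V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dioph}}
The case of a root of unity is trivial, so let $\beta=e^{2\pi i\theta}$ with
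$\theta\in(0,1)$ irrational. We claim that if the integer $h$ is large enough
in terms of $\beta$, then every reduced fraction $a/n$ with $\log n\ge h^3$
satisfies
\begin{equation}\label{eq:claim}
|\theta-a/n|>\exp\big(-3h^4\lceil\log n\rceil\big).
\end{equation}
Fractions with smaller denominator stay at a positive distance from $\theta$.
So the claim gives a constant $C$ with $|\theta-a/n|\ge(2n)^{-C}$ for all
$a\in\Z$ and $n\ge1$. The theorem follows, because
$|1-\beta^n|\ge4|n\theta-a|$ when $a$ is the integer nearest to $n\theta$.

Suppose that $a/n$ violates \eqref{eq:claim}. Put
$B=\lceil\log n\rceil\ge h^3$ and
\[
N=h^4B,\qquad D=h^3,\qquad S=20hB,\qquad M=2h^2S,\qquad R=20h^2.
\]
Then $|\theta-a/n|\le e^{-3N}$ and $SD=20N$. We write $o(N)$ for a quantity
whose ratio to $N$ tends to $0$ as $h\to\infty$, uniformly in $a/n$. Each of
\begin{equation}\label{eq:small}
RS,\qquad D\log R,\qquad D\log n,\qquad M\log D,\qquad \log(SD^2)
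\end{equation}
is $O(h^3B\log h)$, and hence is $o(N)$.

\medskip\noindent
\emph{Step 1: an auxiliary polynomial.}
Call $P\in\Z[W,X,Y]$ \emph{admissible} if it has degree $<S$ in $W$, degree
$<D$ in each of $X$ and $Y$, and coefficients of absolute value at most $e^N$.
Put
\[
F_P(z,y)=P(e^z,\,z-2\pi iy,\,y).
\]
We show that some admissible $P\ne0$ satisfies
\begin{equation}\label{eq:aux}
|F_P(z,y)|\le e^{-N}\qquad\text{for }|z|\le R,\ |y|\le R.
\end{equation}

By \eqref{eq:small}, every admissible $P$ has $|F_P|\le e^{N+o(N)}\le e^{2N}$
for $|z|\le e^4R$ and $|y|\le R$. Cauchy's inequality then gives
\[
F_P(Rz,Ry)=\sum_{k\ge0}\ \sum_{0\le l<2D}c_{kl}(P)z^ky^l,
\qquad |c_{kl}(P)|\le e^{2N-4k}.
\]
The real and imaginary parts of the $c_{kl}(P)$ with $k<N$ define a point of
$[-e^{2N},e^{2N}]^{4DN}$, which depends linearly on $P$. This cube is covered
by at most $(e^{5N})^{4DN}=e^{20DN^2}$ boxes of side $e^{-2N}$. There are more
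than $(e^N)^{SD^2}=e^{20DN^2}$ admissible polynomials with non-negative
coefficients, so two of them fall in the same box. Their difference $P\neq0$ is
admissible, and $|c_{kl}(P)|\le2e^{-2N}$ for $k<N$. Using Cauchy's bound for
$k\ge N$, we find
\[
\sum_{k,l}|c_{kl}(P)|\le2D(2N+2)e^{-2N}\le e^{-N}.
\]
This proves \eqref{eq:aux}.

\medskip\noindent
\emph{Step 2: the polynomial vanishes.}
For integers $0\le j,m<h^2$, put $y_{jm}=ja/n+m$ and
\[
g(u)=P\big(\beta^j(1+u),\,\log(1+u),\,y_{jm}\big)=\sum_{k\ge0}g_ku^k .
\]
We show that $g_k=0$ for $k<M$.

Let $|u|\le1/2$, and apply \eqref{eq:aux} at $y=j\theta+m$ and
$z=\log(1+u)+2\pi iy$. Both have absolute value at most $R$, and
$e^z=\beta^j(1+u)$, so
\[
\big|P\big(\beta^j(1+u),\,\log(1+u),\,y\big)\big|\le e^{-N}.
\]
We have $|y-y_{jm}|\le h^2e^{-3N}$, and $|\partial P/\partial Y|\le e^{N+o(N)}$
for $|W|\le2$, $|X|\le1$, $|Y|\le R$. Hence $|g(u)|\le2e^{-N}$, and Cauchy's
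inequality yields
\begin{equation}\label{eq:gk}
|g_k|\le2^Me^{-N}=e^{-N+o(N)}\qquad(k<M).
\end{equation}

Next we bound the denominator of $g_k$. For $k<M$ and $l<D$, the coefficient of
$u^k$ in $(\log(1+u))^l$ is a sum of terms $\pm1/(k_1\cdots k_l)$ with positive
integers $k_1\ge\dots\ge k_l$ of sum $k$. Since $k_s\le M/s$, each denominator
divides
\[
\Lambda=\prod_{s=1}^{D}\lcm\big(1,2,\dots,\lfloor M/s\rfloor\big).
\]
Chebyshev's bound $\log\lcm(1,\dots,x)=O(x)$ gives $\log\Lambda=O(M\log D)$.
Let $b$ be the least positive integer with $b\beta\in\Z[\mu_3]$. Then
\[
n^D\,b^{h^2S}\Lambda\,g_k\in\Z[\mu_3]\qquad(k<M).
\]
By \eqref{eq:small} and \eqref{eq:gk}, this number has absolute value at most
$e^{-N+o(N)}<1$. Non-zero elements of $\Z[\mu_3]$ have absolute value at least
$1$, so $g_k=0$.

\medskip\noindent
\emph{Step 3: it vanishes too often.}
Let $V$ be the span of the polynomials $P(W,X,y)$ with $y\in\C$. By Lagrange
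interpolation, any $D$ distinct values of $y$ suffice to span $V$. In
particular $1\le\dim V\le D$. Substituting $u=e^x-1$ in Step~2 shows that
$P(W,X,y_{jm})\in V_{\beta^j}$, in the notation of Lemma~\ref{lemma:zeros}.

The numbers $y_{jm}$ are distinct, because $a/n$ is reduced and $n\ge h^2$. So
any $h$ values of $j$ supply $h^3=D$ distinct values of $y$, and the
corresponding $h$ spaces $V_{\beta^j}$ together span $V$. Splitting the $h^2$
values of $j$ into $h$ groups of size $h$, we get
\[
\sum_{0\le j<h^2}\dim V_{\beta^j}\ge h\dim V.
\]
On the other hand, $S>h^4$, so $M-D^2>h^2S$ and $SD/(M-D^2)<h$. Since the
$\beta^j$ are distinct, this contradicts Lemma~\ref{lemma:zeros}. Thus
\eqref{eq:claim} holds, and the theorem is proved. \qed

\section{The Brauer--Siegel ratio}\label{s:BS}
As in \cite{HP}, put $\BS(E)=\log\big(\Reg(E)|\sha(E)|\big)/\log H(E)$. We can
now prove the theorem of Griffon and Ulmer.

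\begin{thm}\label{thm:BS}
Fix $r$. As $q\to\infty$ through powers of $p$, the integer $\Reg(E)|\sha(E)|$
satisfies
\[
\frac{\log\big(\Reg(E)|\sha(E)|\big)}{\log r}
=\frac q6\left(1+O\Big(\frac{\log\log q}{\log q}\Big)\right).
\]
In particular, $\BS(E)\to1$.
\end{thm}

\begin{proof}
All constants below depend only on $r$. Since $H(E)=r^{\lceil q/6\rceil}$, it
suffices by \eqref{eq:BSD} to show that $\log L^*(E)=O(q\log\log q/\log q)$. We
count the factors in \eqref{eq:L*} and bound each one.

Every orbit has $|o|\le f$. At most $2\sqrt q$ elements of $\F_q$ lie in a
proper subfield, and any other $\alpha$ has
$[k(\alpha):k]\ge f/[k:\F_p]\ge f/(2\nu)$. So the number of factors is
\[
2|\OO|\le4\sqrt q+4\nu q/f=O(q/\log q).
\]

A factor $\delta|o|$ lies between $1$ and $2f$. Consider a factor $1-\omega$
with $\omega=\omega(o,\chi)\ne1$. Then $|1-\omega|\le2$, and
$\omega^6=\beta^{|o|}$ where $\beta=\gamma(\chi)^6$. By \eqref{eq:gamma},
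$\beta$ is an element of $\Q(\mu_3)$ of absolute value $1$, and it does not
depend on $q$. If $\omega^6=1$, then $|1-\omega|\ge1$. Otherwise
Theorem~\ref{thm:dioph} gives
\[
|1-\omega|\ge\tfrac16|1-\omega^6|\ge\tfrac16(2f)^{-C}.
\]
In every case, the logarithm of the absolute value of the factor is
$O(\log 2f)=O(\log\log q)$. Summing over the factors finishes the proof.
\end{proof}

\begin{rem}\label{rem:converse}
Conversely, Theorem~\ref{thm:BS} implies the inequality that we used. Take
$r=p\equiv1\pmod6$ and $f$ large. For each $\zeta\in\mu_6$, at least $q/(7f)$
orbits have $\omega(o,\chi)=\zeta\gamma(\chi)^f$. No $\omega(o,\chi)$ equals
$1$ (see the next section), so all $O(q/f)$ factors in \eqref{eq:L*} have
absolute value at most $2$. Theorem~\ref{thm:BS} therefore forces
$\log|1-\zeta\gamma(\chi)^f|\ge-O(\log f)$. Summing over $\zeta$ gives back
Theorem~\ref{thm:dioph} for $\beta=\gamma(\chi)^6$.
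\end{rem}

\section{The rank of $E(K)$ and the $p$-part of $\sha(E)$}\label{s:p-adic}
Fix an extension $\ord$ of the $p$-adic valuation to $\overline\Q\subset\C$,
with $\ord(p)=1$. Following \cite{UlmerBS}, put
\[
\dim\sha(E)=\lim_{m\to\infty}
\frac{\log\big|\sha\big(E/\F_{r^m}(t)\big)[p^\infty]\big|}{\log r^m}.
\]
The remaining entries of the table in the introduction follow from
Theorem~\ref{thm:L} and two classical computations of Gauss sums, which we
recall with their proofs.

\begin{lemma}\label{lemma:gamma}
Let $\chi$ be a character of order $6$ of $\F_p(\mu_6)^\times$.
\begin{enumerate}
\item If $p\equiv1\pmod6$, then
$\{\ord\gamma(\chi),\ord\gamma(\chi^{-1})\}=\{1/6,-1/6\}$.
\item If $p\equiv-1\pmod6$, then $\gamma(\chi)=(-1)^{(p+1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Section~\ref{ss:Gauss}, $\ord G(\chi^3)=1/2$, and the two numbers
$\ord G(\chi^{\pm2})$ have sum $1$. They lie in $\frac13\Z$ because $p$ is
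unramified in $\Q(\mu_3)$. They are positive because $\ord(\psi(x)-1)>0$ and
$\sum_x\chi^{\pm2}(x)=0$. So they are $1/3$ and $2/3$ in some order.

(2) Since $6\mid p+1$, a non-trivial power $\eta$ of $\chi$ is trivial on
$\F_p^\times\subset\F_{p^2}^\times$. The sum of $\psi$ over a coset
$x\F_p^\times$ is $p-1$ if $\Tr x=0$, and $-1$ otherwise. The only coset of
trace zero is that of $x_0=g^{(p+1)/2}$, where $g$ generates
$\F_{p^2}^\times$. Hence $G(\eta)=-p\,\eta(x_0)$ and
$\gamma(\chi)=\chi(x_0)^5$. Finally,
$\chi(x_0)=(-1)^{(p+1)/6}=(-1)^{(p+1)/2}$.
\end{proof}

\begin{prop}\label{prop:p-adic}\mbox{}
\begin{enumerate}
\item If $p\equiv1\pmod6$, then $E(K)=0$, $\Reg(E)=1$, and $|\sha(E)|$ is prime
to $p$. Consequently $\dim\sha(E)=0$, and $|\sha(E)|=r^{(1+o(1))q/6}$ as
$q\to\infty$.
\item If $p\equiv-1\pmod6$, then $\rk E(K)=2(q-1)$ if and only if
$6(q-1)\mid r-1$ and $8\mid(p+1)\nu$. In that case
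$\Reg(E)|\sha(E)|=r^{\lfloor q/6\rfloor}$, and both factors are powers of $p$.
\item If $p\equiv-1\pmod6$, then $\dim\sha(E)=\lfloor q/6\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $\delta=1$. By the lemma and \eqref{eq:gamma}, the two numbers
$\omega(o,\chi)$ attached to an orbit $o$ have valuations $\pm\nu|o|/6$. Neither
is $1$, so the rank is $0$, whence $E(K)=0$ and $\Reg(E)=1$. Moreover,
\eqref{eq:L*} gives
\[
\ord L^*(E)=-\sum_{o\in\OO}\nu|o|/6=-\nu(q-1)/6=-\nu\lfloor q/6\rfloor,
\]
so $\ord|\sha(E)|=0$ by \eqref{eq:BSD}. This holds for every $r$, and the last
assertion follows from Theorem~\ref{thm:BS}.

(2) By Theorem~\ref{thm:L}, the rank is $2(q-1)$ exactly when $\delta=1$, all
orbits are singletons, and all $\omega(o,\chi)$ equal $1$. Considering first
$\alpha=1$, we see that this means that $\delta=1$, that
$\gamma(\chi)=(-1)^{(p+1)\nu/4}$ is $1$, and that every $\alpha\in\F_q^\times$
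is a sixth power in $\F_r$. These are the stated conditions. When they hold,
$L^*(E)=1$, and we conclude by \eqref{eq:BSD} and the integrality of $\Reg(E)$.

(3) Fix $q$ and replace $r$ by $r^m$. By the lemma, every $\omega(o,\chi)$ lies
in $\mu_6$. So \eqref{eq:L*} has at most $2(q-1)$ factors, taken from a finite
set independent of $m$, and the special value takes finitely many values. The
same is true of the regulator. Indeed, $E(\overline\F_p(t))$ is finitely
generated by the Lang--N\'eron theorem, so only finitely many groups
$E(\F_{r^m}(t))$ occur, and the pairing of Section~\ref{ss:reduction} does not
depend on the constant field. By \eqref{eq:BSD}, the ratio
$|\sha(E/\F_{r^m}(t))|/r^{m\lfloor q/6\rfloor}$ takes finitely many values,
which gives the limit.
\end{proof}

The sufficient condition for maximal rank in \cite[\S8]{GU} is stated with
$3(q-1)$ in place of $6(q-1)$. The extra factor $2$ is needed because the
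quadratic character of $\alpha$ also enters $\omega(o,\chi)$. This affects only
the explicit meaning of ``$\F_r$ large enough'' there.

\end{document}
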